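\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\cont}{2^{\aleph_0}}


\begin{document}

\title{On the number of orderings of a (left) orderable group\\
Sur le nombre d'ordres d'un groupe ordonnable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give a short, self-contained proof of the
Linnell--Navas theorem: the space of orderings of a countable group is finite or
contains a Cantor set. For a group of any cardinality, the proof shows that the
number of orderings is a power of two or at least the continuum. It uses neither
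the theory of Conradian orders nor Tararin's classification. The main step is an
elementary alternative for the action on the cosets of a maximal convex subgroup.

\medskip

\noindent{\bf R\'esum\'e.} Nous donnons une preuve courte et autonome du
th\'eor\`eme de Linnell--Navas~: l'espace des ordres d'un groupe d\'enombrable est
fini ou contient un ensemble de Cantor. Pour un groupe de cardinal quelconque, la
preuve montre que le nombre d'ordres est une puissance de deux ou au moins le
continu. Elle n'utilise ni la th\'eorie des ordres conradiens ni la classification
de Tararin. L'\'etape principale est une alternative \'el\'ementaire pour l'action
sur les classes modulo un sous-groupe convexe maximal.

\medskip

\noindent{\bf Keywords:} orderable groups, space of orderings, convex subgroups.

\medskip

\noindent{\bf Mots cl\'es:} groupes ordonnables, espace des ordres, sous-groupes convexes.

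\medskip

\noindent{\bf Subject classification AMS:} 06F15, 20F60.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By an {\em ordering} on a group we mean a left-invariant total order. Tararin
described the groups having finitely many orderings (see \cite[\S 5.2]{KM}), and
Linnell \cite{linnell} proved that every other orderable group has uncountably
many. The topological form of this dichotomy is Theorem C of Navas' article
\cite{navas}, and it is the goal of most of Sections 3 and 4 there. The known
proofs begin with a reduction to a special class of orderings, the {\em Conradian}
ones:

\smallskip

\noindent -- Linnell uses the Cantor--Bendixson derivatives of the space of
orderings to find an ordering with finitely many conjugates. Such an ordering is
Conradian, and a theorem of Zenkov \cite{zenkov} on locally indicable groups
finishes the proof. The accounts in \cite{clay} and \cite[\S 2.2.1]{DNR} use a
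minimal invariant set for the first step.

\smallskip

\noindent -- Navas introduces the Conradian soul of an ordering, and approximates
certain non-Conradian orderings by their conjugates. This was extended to
uncountable groups in \cite{NR}.

\smallskip

Either way, the Conradian case remains to be treated. This requires Conrad's
structure theorem \cite{conrad}, Tararin's classification, and a study of
extensions of one rank-one Abelian group by another by means of the affine group
(see \cite[\S 4.1]{navas} or \cite[Chapter 10]{CR}).

The proof given here needs neither the reduction nor these three ingredients. It
yields the following statement, in which the group may be uncountable.

\bigskip

\noindent{\bf Theorem A.} {\em Let $\Gamma$ be an orderable group with fewer than
$\cont$ orderings. Then all orderings on $\Gamma$ have the same convex subgroups,
and these form a finite chain
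$$\{id\} = \Gamma^k \subsetneq \cdots \subsetneq \Gamma^1 \subsetneq \Gamma^0 = \Gamma.$$
Moreover, $\Gamma$ has exactly $2^k$ orderings.}

\bigskip

Every uncountable compact metrizable space contains a Cantor set
\cite[Corollary 6.5]{kechris}, so \cite[Theorem C]{navas} is an immediate
consequence.

\bigskip

\noindent{\bf Corollary.} {\em If $\Gamma$ is a countable orderable group, then its
space of orderings is finite or contains a homeomorphic copy of the Cantor set.}

\bigskip

The idea is to compare all the orderings at once, rather than to perturb a given
one. Suppose that there are fewer than $\cont$ of them. We show that each one
is given, outside its maximal convex subgroup, by the sign of a homomorphism
into $\R$. There is only one such homomorphism up to a scalar. Hence the maximal
convex subgroup does not depend on the ordering, and we can apply induction to it.

In \S 1 we prove three classical lemmas. In \S 2 we construct the homomorphism,
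and in \S 3 we count the orderings. The ideas closest to those of \S 2 are the
following. Matsumoto \cite[\S\S 4 and 6]{matsumoto}, in his proof of Tararin's
theorem, obtains the same homomorphism for a countable group already known to have
{\em finitely} many orderings. He compares the orderings given by different base
points, and then studies the centralizer of a minimal action on the line. It is
shown in \cite[\S 1.2]{NR} that a convex jump without crossings is Archimedean,
and our contracting elements $hf^n$ are modelled on those of
\cite[\S 3.3.3]{navas}. Finally, Lemma \ref{cut} is a standard device from the
theory of primitive ordered permutation groups (see \cite{mc72}).

The last section is independent of the proof of Theorem A. It shows that the same
tools give Theorems A and B of \cite{navas}, the first of which is due to McCleary
\cite{mc85}. We do not treat the results of \cite{navas} on braid groups.

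\bigskip

\noindent{\bf Theorem B.} {\em Let $\Gamma$ be a free group of finite rank
$n \geq 2$, or a non-trivial countable torsion-free nilpotent group that is not
Abelian of rank one. Then the space of orderings of $\Gamma$ is a Cantor set, and
no positive cone in $\Gamma$ is a finitely generated semigroup.}

\section{Orderings, convex subgroups and homomorphisms}

An ordering $\preceq$ on $\Gamma$ is determined by its {\em positive cone}
$P = \{g : g \succ id\}$. The positive cones are the semigroups $P$ for which
$\Gamma = P \sqcup P^{-1} \sqcup \{id\}$. These conditions define a closed subset
of $\{0,1\}^{\Gamma}$, so the {\em space of orderings} $\Ord(\Gamma)$ is compact
and totally disconnected, and it is metrizable when $\Gamma$ is countable
\cite{sikora}.

All actions on totally ordered sets will preserve the order. Suppose that $\Gamma$
acts on such a set $X$, and let $P_0$ be a positive cone of the stabilizer of a
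point $x \in X$. Then
\begin{equation}\label{lex}
\{g \in \Gamma : g(x) > x\} \cup P_0
\end{equation}
is a positive cone of $\Gamma$. We say that the corresponding ordering is
{\em induced} by $x$. If $\Gamma$ is orderable, then so is every stabilizer, hence
every point induces at least one ordering. Likewise, a homomorphism
$\phi : \Gamma \to \R$ induces orderings for which $g$ is positive whenever
$\phi(g) > 0$: let $\Gamma$ act on $\R$ by translations.

A subset of a totally ordered set is {\em convex} if it contains every point lying
between two of its points. The convex subgroups of $(\Gamma,\preceq)$ form a
chain. Indeed, if $C$ and $D$ were not nested, we could choose positive elements
in $C \setminus D$ and in $D \setminus C$, and the smaller one would belong to both
subgroups. The left cosets of a convex subgroup $C$ are convex and disjoint. Thus
$\Gamma/C$ is a totally ordered set, on which $\Gamma$ acts transitively.

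\begin{lem}[compare \cite{zenkov}]\label{flip}
{\em If some ordering on $\Gamma$ has infinitely many convex subgroups, then
$\Gamma$ has at least $\cont$ orderings.}
\end{lem}

\noindent{\bf Proof.} For $g \neq id$, let $C_g$ be the smallest convex subgroup
containing $g$, and let $J$ be the set of these subgroups. Every non-trivial convex
subgroup is a union of members of $J$, so $J$ is infinite. To each map
$\varepsilon : J \to \{-1,1\}$ we associate the set
$$P_\varepsilon = \{ g \neq id : g^{\varepsilon(C_g)} \succ id \}.$$
These sets are pairwise distinct, and each contains exactly one of $g$ and $g^{-1}$
for every $g \neq id$. It remains to show that $fg$ and $gf$ belong to
$P_\varepsilon$ whenever $f$ and $g$ do. We may assume that $C_f \subseteq C_g$.

If $C_f = C_g$, then $f$ and $g$ have the same sign, and $g$ lies between $id$ and
$gf$. Hence $gf$ has the sign of $g$, and $C_{gf} = C_g$. The same holds for $fg$
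by symmetry.

If $C_f \subsetneq C_g$, then the convex set $gC_f$ misses $id$, so $gf$ has the
sign of $g$. Moreover $gf \notin C_f$, so $C_{gf}$ contains $C_f$, hence $g$, and
therefore $C_{gf} = C_g$. The same holds for $fg = (g^{-1}f^{-1})^{-1}$.
$\hfill\square$

\begin{lem}\label{pencil}
{\em Let $\Gamma$ be orderable, and let $\phi,\psi : \Gamma \to \R$ be linearly
independent homomorphisms. Then orderings induced by $\phi + t\psi$ for different
$t \in \R$ are different. In particular, $\Gamma$ has at least $\cont$ orderings.}
\end{lem}

\noindent{\bf Proof.} If $s \neq t$, then the image of
$(\phi + s\psi, \phi + t\psi)$ is a subgroup that spans $\R^2$. It therefore
contains a lattice, and so it meets every open quadrant. Hence some element is
positive for one of the two orderings and negative for the other. $\hfill\square$

\bigskip

The third lemma is H\"older's theorem \cite{holder}. We include the usual proof.

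\begin{lem}\label{holder}
{\em Let $\preceq$ be a bi-invariant ordering on a non-trivial group $\Gamma$, and
suppose that the powers of each positive element are unbounded above. Then there
is a homomorphism $\phi : \Gamma \to \R$ such that $\phi(g) > 0$ for all
$g \succ id$.}
\end{lem}

\noindent{\bf Proof.} Fix $f \succ id$, and define $q(g) \in \Z$ by
$f^{q(g)} \preceq g \prec f^{q(g)+1}$. The function $q$ is non-decreasing, and
$0 \leq q(gh) - q(g) - q(h) \leq 1$. By superadditivity, the limit
$\phi(g) = \lim_{n \to \infty} q(g^n)/n$ exists, and it lies in $[q(g),q(g)+1]$.
Exchanging adjacent letters one pair at a time shows that $(gh)^n$ lies between
$g^nh^n$ and $h^ng^n$. Therefore $\phi(gh) = \phi(g) + \phi(h)$. Finally, if
$g \succ id$, then $g^m \succ f$ for some $m \geq 1$, so
$m\phi(g) = \phi(g^m) \geq q(g^m) \geq 1$. $\hfill\square$

\section{The action on the cosets of a maximal convex subgroup}

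In this section, $\preceq$ is an ordering on $\Gamma$ that has a maximal proper
convex subgroup $C$ (possibly trivial), and $X = \Gamma/C$. A {\em cut} is a
non-empty proper subset of $X$ that contains, with each of its points, all the
smaller ones. The maximality of $C$ is used only in the next lemma.

\begin{lem}\label{cut}
{\em Given a cut $A$ and points $x < y$ in $X$, there exists $h \in \Gamma$ such
that $x \in h(A)$ and $y \notin h(A)$.}
\end{lem}

\noindent{\bf Proof.} Call two points equivalent if they belong to the same
translates of $A$. This relation is $\Gamma$-invariant, its classes are convex,
and there are at least two of them. The elements $g$ for which $gC$ is equivalent
to $C$ form the stabilizer of a class. They thus form a proper convex subgroup
containing $C$, which must be $C$ itself. So the class of the point $C$ is a
singleton, and by transitivity so are all the classes. Hence some $h(A)$ contains
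exactly one of $x$ and $y$. Since $h(A)$ is a cut, this point is $x$.
$\hfill\square$

\begin{prop}\label{alternative}
{\em At least one of the following holds:}

\smallskip

\noindent (i) {\em there is a homomorphism $\phi : \Gamma \to \R$ with kernel $C$
such that $\phi(g) > 0$ for every positive $g \notin C$;}

\smallskip

\noindent (ii) {\em there are points $u < v$ in $X$ such that, for all $x < y$ in
$X$, some element of $\Gamma$ maps $[u,v]$ into $]x,y[$.}
\end{prop}

\noindent{\bf Proof.} We consider the orbits of the cyclic subgroups of $\Gamma$.

\medskip

\noindent\underbar{Case 1.} There are $f \in \Gamma$ and $v \in X$ such that
$f(v) \neq v$ and the orbit $\{f^n(v) : n \in \Z\}$ is bounded on at least one side.

\smallskip

We prove (ii). Reversing the ordering and inverting $f$ if necessary, we may
suppose that the orbit is bounded below and that $u = f(v)$ is smaller than $v$.
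Then
$$A = \{ z \in X : z < f^n(v) \mbox{ for all } n \in \Z \}$$
is a cut. Given $x < y$, take $h$ as in Lemma \ref{cut}. Since
$h^{-1}(y) \notin A$, we have $f^n(v) < h^{-1}(y)$ for large $n$. Since
$h^{-1}(x) \in A$, we have $h^{-1}(x) < f^{n+1}(v) = f^n(u)$ for all $n$. For large
$n$ this gives
$$x < hf^n(u) < hf^n(v) < y.$$

\noindent\underbar{Case 2.} Every orbit of every cyclic subgroup is a single point
or is unbounded on both sides.

\smallskip

We prove (i). If $f(v) > v$, then every $x \in X$ lies in some interval
$[f^n(v),f^{n+1}(v)[$, and hence $f(x) \geq f^{n+1}(v) > x$. Thus each element of
$\Gamma$ moves all points up, moves all points down, or fixes all points. It
follows that the stabilizer $C$ is the kernel of the action, so $X$ is a group.
Its positive elements are those that move all points up. This condition is
invariant under conjugation, so the ordering on $X$ is bi-invariant. The powers of
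a positive element form an orbit, so they are unbounded above. Lemma \ref{holder}
now provides $\phi$. $\hfill\square$

\begin{prop}\label{many}
{\em If} (ii) {\em holds, then $\Gamma$ has at least $\cont$ orderings.}
\end{prop}

\noindent{\bf Proof.} By (ii), there is a point between any two points of $X$. We
can therefore choose a strictly increasing family $(x_p)_{p \in \Q}$ in $[u,v]$.
For each $p \in \Q$, fix an ordering induced by $x_p$. For each $t \in \R$, let
$\preceq_t$ be a cluster point of these orderings along a sequence of rationals
$p$ tending to $t$. It exists because $\Ord(\Gamma)$ is compact.

Given $s < t$, choose rationals $q,r$ with $s < q < r < t$, and an element $g$
that maps $[u,v]$ into $]x_q,x_r[$. Then $g(x_p) > x_p$ for all $p \leq q$, and
$g(x_p) < x_p$ for all $p \geq r$. Hence $g$ is positive for $\preceq_s$ and
negative for $\preceq_t$. So the orderings $\preceq_t$ are pairwise distinct.
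$\hfill\square$

\section{Finitely many or a continuum of orderings}

\noindent{\bf Proof of Theorem A.} By Lemma \ref{flip}, every ordering on $\Gamma$
has finitely many convex subgroups. Fix an ordering $\preceq$, with convex
subgroups $\{id\} = \Gamma^k \subsetneq \cdots \subsetneq \Gamma^0 = \Gamma$. We
argue by induction on $k$. For $k = 0$ the group is trivial and there is nothing
to prove.

Let $k \geq 1$, and let $\preceq'$ be any ordering on $\Gamma$. By Propositions
\ref{alternative} and \ref{many}, both $\preceq$ and $\preceq'$ satisfy (i), with
non-zero homomorphisms $\phi$ and $\phi'$. By Lemma \ref{pencil}, we have
$\phi' = \lambda\phi$ for some $\lambda \neq 0$. Hence the maximal proper convex
subgroup of $\preceq'$ is
$$\ker \phi' = \ker \phi = \Gamma^1,$$
and $\preceq'$ is determined by the sign of $\lambda$ together with its restriction
to $\Gamma^1$. Conversely, by (\ref{lex}), every choice of a sign and of an ordering
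on $\Gamma^1$ occurs. Thus
$$|\Ord(\Gamma)| = 2\,|\Ord(\Gamma^1)|.$$
In particular, $\Gamma^1$ has fewer than $\cont$ orderings. For every ordering on
$\Gamma$, the proper convex subgroups are the convex subgroups of its restriction
to $\Gamma^1$. The inductive hypothesis applied to $\Gamma^1$ completes the proof.
$\hfill\square$

\begin{rem}
The proof shows that $\Gamma^{i+1}$ is the kernel of every non-zero homomorphism
$\Gamma^i \to \R$. Hence the subgroups $\Gamma^i$ are characteristic, and the
quotients $\Gamma^i/\Gamma^{i+1}$ are torsion-free Abelian of rank one. This part
of Tararin's theorem is thus a consequence of the argument.
\end{rem}

For uncountable groups $\Ord(\Gamma)$ need not be metrizable, and Theorem A gives
information only on its cardinality.

\begin{question}
Does the Corollary hold for uncountable groups?
\end{question}

\section{An application to free and nilpotent groups}

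A non-empty compact metrizable space that is totally disconnected and has no
isolated point is a Cantor set (Brouwer; see \cite[Theorem 7.4]{kechris}). A
finitely generated positive cone is isolated, because no other positive cone
contains its generators. The groups in Theorem B are well known to be orderable
\cite{KM}, so it suffices to show that a given ordering $\preceq$ on such a group
is not isolated.

\subsection{The case of free groups}

The argument below is a finite version of the perturbation method of
\cite[\S 2.2]{navas}, as simplified by Rivas \cite{rivas}.

Let $B$ be a ball about $id$ for a free basis, and let $w$ be its largest element.
Take two distinct basis elements $a,b$. Replacing them by their inverses if
necessary, we may suppose that $aw \succ w$ and $bw \succ w$. Fix a strictly
increasing map $t : B \to \R$ with $t(id) = 0$. For each basis element $s$, the rule
$$t(g) \mapsto t(sg) \qquad (g \in B, \ sg \in B)$$
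defines a strictly increasing map on a finite set. For $s = a$ and $s = b$, this
map is not defined at $t(w)$, and it stays strictly increasing if we add the rule
$t(w) \mapsto t(w) + 1$. Extending all these maps to increasing homeomorphisms of
$\R$, we obtain an action of the free group.

By induction on word length, $g(0) = t(g)$ for all $g \in B$. So every ordering
induced by $0$ gives the elements of $B$ the same signs as $\preceq$. There are at
least two such orderings, because the stabilizer of $0$ contains
$w^{-1}b^{-1}aw \neq id$ and its ordering can be reversed. Since $B$ was arbitrary,
$\preceq$ is not isolated. $\hfill\square$

\subsection{The case of nilpotent groups}

If $\preceq$ has infinitely many convex subgroups, it is not isolated, since the
injection $\varepsilon \mapsto P_\varepsilon$ of Lemma \ref{flip} is continuous and
has $\preceq$ in its image. Otherwise, let $H$ be the smallest convex subgroup that
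is not Abelian of rank at most one, and let $C$ be its maximal proper convex
subgroup. Applied to $\Gamma/H$, formula (\ref{lex}) gives a continuous injection
$\Ord(H) \to \Ord(\Gamma)$ that sends the restriction of $\preceq$ to $\preceq$. We
may therefore assume that $H = \Gamma$.

Alternative (ii) of Proposition \ref{alternative} cannot hold. Indeed, it would
provide two elements mapping $[u,v]$ into disjoint subintervals of itself. The
$2^n$ positive words of length $n$ in these elements would then be distinct,
whereas finitely generated nilpotent groups have polynomial growth \cite{wolf}. So
we have a homomorphism $\phi$ as in (i).

\medskip

\noindent\underbar{Claim.} There is a homomorphism $\psi : \Gamma \to \R$, linearly
independent of $\phi$, that is non-negative on the positive elements of $C$.

\smallskip

If $\Gamma/C$ has rank at least two, we can take $\psi$ to vanish on $C$. If not,
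then $C$ and $\Gamma/C$ are both Abelian of rank one. Each element of $\Gamma$ acts
on $C$ by conjugation as multiplication by a rational number $\lambda$. Nilpotence
gives $(\lambda - 1)^m = 0$ for some $m$, so $C$ is central. As $\Gamma/C$ is
locally cyclic, $\Gamma$ is Abelian. Since $\Q$ is divisible, an increasing
embedding $C \to \Q$ extends to $\Gamma$, and this extension is the required $\psi$.

\medskip

For $t > 0$, let $\preceq_t$ be the ordering induced by $\phi + t\psi$ that agrees
with $\preceq$ on the kernel of this homomorphism. Every $\preceq$-positive element
is $\preceq_t$-positive for small $t$, so $\preceq_t$ tends to $\preceq$ as
$t \to 0$. By Lemma \ref{pencil}, the orderings $\preceq_t$ are pairwise distinct.
Hence $\preceq$ is not isolated, and Theorem B is proved. $\hfill\square$

\end{document}
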